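\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\ns}{\nabla_{\Sigma}}
\newcommand{\Sp}{\mathcal{S}^2}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ls}{\lesssim}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Diffusive Limit of Transport Equation with a Curved Clear Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
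We study the steady one-speed transport equation in a three-dimensional medium that contains a thin non-scattering layer along an arbitrary smooth closed surface. A model of Bal and Ren replaces such a layer by a tangential diffusion. We prove this limit for every relation between the thickness and the mean free path, and we show that the conductance doubles on the set where the second fundamental form vanishes. When this set is empty, we find an explicit anisotropic geometric correction which makes the error algebraically small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Notation}

\subsection{Problem Formulation}

We study a highly scattering medium which is cut by a thin transparent layer. Let $\Omega_0\Subset\Omega\subset\mathbb{R}^3$ be bounded $C^\infty$ domains. Suppose that $\Sigma=\p\Omega_0$ is connected, let $n$ be its outward normal, and put $\Omega_1=\Omega\setminus\overline{\Omega_0}$. For a positive $a\in C^\infty(\Sigma)$ and $0<h\ll1$, the clear layer is
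\[
\Lambda=\{y+zn(y):\ y\in\Sigma,\ 0<z<\delta(y)\},\qquad \delta(y)=ha(y).
\]
Scattering takes place in $M=\Omega\setminus\overline\Lambda$, whose indicator function is $\chi$. The intensity $u(x,w)$, $w\in\Sp$, solves
\begin{equation}\label{transport}
\left\{
\begin{array}{rcll}
\e w\cdot\nabla u+\sigma\chi(u-\bar u)&=&\e^2\chi(S-b\bar u)&\text{in }\Omega\times\Sp,\\
u(x,w)&=&g(x)&\text{on }\Gamma^-,
\end{array}
\right.
\end{equation}
where $\bar u=\br{u}=\frac1{4\pi}\int_{\Sp}u\ud w$, the Knudsen number is $0<\e\ll1$, and $\Gamma^-$ is the in-flow part of $\p\Omega\times\Sp$. We assume
\[
0<\sigma\in C^\infty(\overline\Omega),\qquad 0\le b\in L^\infty(\Omega),\qquad S\in L^2(\Omega),\qquad g\in H^{3/2}(\p\Omega).
\]

The generalized diffusion model of \cite{BalRen} replaces (\ref{transport}) by
\begin{equation}\label{limit}
\left\{
\begin{array}{rcll}
-\nabla\cdot\big(\frac{1}{3\sigma}\nabla U\big)+bU&=&S&\text{in }\Omega_0\cup\Omega_1,\\[2pt]
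\frac1{3\sigma}\big(\p_nU|_{\Omega_1}-\p_nU|_{\Omega_0}\big)+\ns\cdot(B\ns U)&=&0&\text{on }\Sigma,\\[2pt]
U&=&g&\text{on }\p\Omega,
\end{array}
\right.
\end{equation}
with $U$ continuous across $\Sigma$. Our purpose is to prove this approximation for a general surface and to determine the conductance $B$.

\subsection{Background and Idea}

When the scattering coefficient is bounded below, the diffusive limit is classical \cite{LK,BLP,BSS}. Boundary layers on curved walls are treated in \cite{WG,WYG}, and those in polygons in \cite{OW}. Transparent regions change the limit. Bardos, Bernard, Golse and Sentis \cite{BBGS} proved that optically thin inclusions of fixed size act as regions of infinite diffusivity.

Thin transparent layers are more delicate. The standard example is the cerebrospinal fluid in optical tomography of the head, where classical diffusion is known to be inaccurate \cite{FASD}. Bal \cite{Bal} derived a diffusion equation with nonlocal interface conditions, which still contain the transport problem in the layer. Bal and Ren \cite{BalRen} reduced them asymptotically to a tangential diffusion and tested the result numerically in idealized geometries. The form of (\ref{limit}) and the critical scale $h^2|\ln h|\sim\e$ are due to these two papers. The same logarithm governs a collisionless gas between diffusely reflecting plates \cite{BGT,Golse} and in a thin, almost circular planar tube \cite{BG}. There the reflection law is prescribed and there is no surrounding medium.

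To our knowledge, the convergence of (\ref{transport}) to a local model has not been proved for a general surface, and $B$ has not been identified. A general surface has asymptotic directions and parabolic points, and may contain segments or a Cantor set of planar points. Near all of these, free flights are much longer than in a spherical shell.

In the layer, the height $z$ and the normal velocity $\mu$ of a nearly tangential ray follow the characteristics of
\begin{equation}\label{force}
\mu\frac{\p}{\p z}+\kappa\frac{\p}{\p\mu},
\end{equation}
where $\kappa$ is the normal curvature in the direction of the ray. Keeping this force term is the geometric correction, introduced in \cite{WG} for the disk and in \cite{WYG} for the annulus, where both signs occur. In our problem it limits flights to a length of order $\sqrt{h/|\kappa|}$. All dyadic ranges of lengths between $h$ and this bound contribute equally to the conductance. Hence curvature matters already at leading order.

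The other difficulty is the coupling with the medium. Radiation reaches the walls with an anisotropy of order $h/\mu$, which at the critical scale is far larger than $\e$. Moreover, a grazing ray may cross the walls many times within one mean free path. We therefore do not expand $u$ in powers of $\e$. We estimate the current carried by an arbitrary function of finite energy. Grazing rays are controlled by the smallness of their solid angle, and the other rays by a cancellation in the azimuth.

\subsection{Main Results}

Let $\hh=\{U\in H^1(\Omega):U|_\Sigma\in H^1(\Sigma)\}$ and $\hh_0=\hh\cap H^1_0(\Omega)$. For a bounded, measurable, symmetric and uniformly positive tensor $B$ on $\Sigma$, let $U[B]\in\hh$ be the weak solution of (\ref{limit}). That is, $U=g$ on $\p\Omega$ and
\[
\mathfrak{a}(U,V)+\int_\Sigma B\ns U\cdot\ns V=\int_\Omega SV\quad\text{for all }V\in\hh_0,\qquad
\mathfrak{a}(U,V)=\int_\Omega\Big(\frac{\nabla U\cdot\nabla V}{3\sigma}+bUV\Big).
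\]
We write $U[0]$ for the solution in $H^1(\Omega)$ without the surface term. We write $U[\infty]$ for the solution when both $U$ and $V$ are required to be constant on $\Sigma$. Let $\II$ be the second fundamental form of $\Sigma$, and set
\[
\lambda=\frac{h^2|\ln h|}{\e},\qquad \ff=\{y\in\Sigma:\II_y=0\},\qquad B_0=\frac{a^2}{8}\big(1+\mathbf{1}_{\ff}\big)\,\mathrm{Id}.
\]

\begin{theorem}\label{main 1}
For small $\e$ and $h$, problem (\ref{transport}) has a unique solution $u\in L^2(\Omega\times\Sp)$. If $\e,h\to0$ and $\lambda\to\lambda_0\in[0,\infty]$, then
\[
u\to U[\lambda_0B_0]\quad\text{in }L^2(\Omega\times\Sp).
\]
\end{theorem}

Nothing is assumed about $\ff$; it may have positive area and empty interior. If $\ff$ is empty, which is the generic case, we define the corrected conductance
\begin{equation}\label{tensor}
D_h(y)=\frac{\delta(y)^2}{8\pi}\int_{\tau\in T_y\Sigma,\ |\tau|=1}\bigg(\ln\frac{2}{\delta(y)\,|\II_y(\tau,\tau)|}+\frac52\bigg)\,\tau\otimes\tau\ud\tau .
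\end{equation}
Lemma \ref{tensor lemma} evaluates it in terms of the principal curvatures.

\begin{theorem}\label{main 2}
Assume $\ff=\emptyset$. For each $\alpha<1/6$ there is a constant $C$ such that, for all small $\e$ and $h$, with no relation between them,
\[
\nm{u-U[D_h/\e]}_{L^2(\Omega\times\Sp)}\le C(\e+h)^\alpha\big(\nm{S}_{L^2(\Omega)}+\nm{g}_{H^{3/2}(\p\Omega)}\big).
\]
\end{theorem}

Except on the sphere, a scalar correction cannot take the place of (\ref{tensor}).

\begin{theorem}\label{main 3}
Assume that $\ff=\emptyset$ and that $\Sigma$ is not a round sphere. Let $g=0$, $\beta\in L^\infty(\Sigma)$ and $\lambda_0\in(0,\infty)$. Then there are $S\in L^2(\Omega)$ and $c>0$ such that, for $\lambda=\lambda_0$ and all small $h$,
\[
\Big\Vert u-U\Big[\lambda_0\Big(\frac{a^2}{8}+\frac{\beta}{|\ln h|}\Big)\mathrm{Id}\Big]\Big\Vert_{L^2(\Omega\times\Sp)}\ge\frac{c}{|\ln h|}.
\]
\end{theorem}

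\begin{remark}
The Gauss curvature of $\Sigma$ may vanish and change sign in all three theorems, and $\Omega$ need not be convex. The exponent $1/6$ is not claimed to be optimal.
\end{remark}

\subsection{Notation and Structure}

The constants $C,c>0$, and those implied by $\ls$ and $\asymp$, are independent of $\e$, $h$, $S$ and $g$. Both $\e$ and $h$ are always small. We fix
\[
s\in[2/5,1/2),\qquad m=(\e+h)^{1/3},
\]
and constants may depend on $s$. A norm without subscript is the $L^2$ norm on the set where the function is defined. For traces, interpolation and elliptic regularity we refer to \cite{LM}.

Near $\Sigma$ we write $x=y(x)+z(x)n(y(x))$, and we extend functions on $\Sigma$ by $\phi(x)=\phi(y(x))$. The normal curvature is $\kappa=\II_y(\tau,\tau)=\tau\cdot\nabla^2z(y)\tau$. The components of $M$ are $M_0=\Omega_0$ and $M_1$. The two walls form $W=\p\Lambda$, the unit normal $\nu$ of $W$ points into $M$, and $d(x)=\operatorname{dist}(x,W)$ for $x\in M$.

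Section 2 studies the tensor $D_h$ and the approximate solution. Section 3 analyzes free flights in the layer. Section 4 contains the remainder estimate, which holds for every $\Sigma$. The three theorems are proved in Section 5.

\section{Asymptotic Analysis}

\subsection{Conductance with Geometric Correction}

\begin{lemma}\label{tensor lemma}
Assume $\ff=\emptyset$. Then, uniformly in $y$,
\begin{equation}\label{sublevel}
|\{\tau:|\kappa|\le t\}|\ls\sqrt t ,
\end{equation}
and $D_h=h^2(|\ln h|B_0+B_1)$ with $B_1\in C^{1/2}(\Sigma)$ independent of $h$. In a principal frame with curvatures $\kappa_1,\kappa_2$,
\begin{equation}\label{principal}
D_h=\frac{\delta^2}{8}\bigg(\Big(\ln\frac{2}{\delta k}+\frac52\Big)\mathrm{Id}-q\begin{pmatrix}1&0\\0&-1\end{pmatrix}\bigg),
\end{equation}
where, with $p_i=\sqrt{|\kappa_i|}$,
\[
(k,q)=\Big(\frac{(p_1+p_2)^2}{4},\frac{p_1-p_2}{p_1+p_2}\Big)\ \text{ if }\kappa_1\kappa_2\ge0,\qquad
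(k,q)=\Big(\frac{p_1^2+p_2^2}{4},\frac{p_1^2-p_2^2}{p_1^2+p_2^2}\Big)\ \text{ if }\kappa_1\kappa_2<0.
\]
\end{lemma}

\begin{proof}
In the principal frame $\kappa=A+A'\cos2\theta$ with $|A|+|A'|\ge c$. If $|A'|\le|A|/2$, then $|\kappa|\ge c$. Otherwise $|\kappa|\le t$ confines $\cos2\theta$ to an interval of length $Ct$. This proves (\ref{sublevel}), and therefore $\int\ln(1+t/|\kappa|)\ud\tau\ls\sqrt t$. The H\"older bound follows, because $|\kappa-\kappa'|\le t$ implies
\[
\big|\ln|\kappa|-\ln|\kappa'|\big|\le\ln(1+t/|\kappa|)+\ln(1+t/|\kappa'|).
\]
If $\kappa_1\kappa_2\ge0$, then $|\kappa|=k|1+q\ue^{2i\theta}|^2$. If $\kappa_1\kappa_2<0$, then $|\kappa|=k|1+\ue^{i(2\theta+\theta_0)}||1+\ue^{i(2\theta-\theta_0)}|$ with $\cos\theta_0=q$. In both cases the Fourier series of $\ln|\kappa|$ begins with $\ln k+2q\cos2\theta$, which gives (\ref{principal}).
\end{proof}

\subsection{Interior Solution}

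For $U\in\hh$ we write $\phi=U|_\Sigma$ and define, for $t\in\{0,s\}$,
\[
\nm{U}_{t,\lambda}=\nm{U}_{H^{1+t}(\Omega_0)}+\nm{U}_{H^{1+t}(\Omega_1)}+\sqrt\lambda\,\nm{\ns\phi}_{H^t(\Sigma)}.
\]

\begin{lemma}\label{regularity}
Assume $\ff=\emptyset$. Then $U=U[D_h/\e]$ satisfies $\nm{U}_{s,\lambda}\ls N$, where $N=\nm{S}+\nm{g}_{H^{3/2}}$.
\end{lemma}

\begin{proof}
We use Nirenberg's method of translations. By Lemma \ref{tensor lemma}, $D_h/\e=\lambda B$ with $B$ uniformly positive and bounded in $C^{1/2}$. Subtracting an extension of $g$ that vanishes near $\Sigma$, we get $\nm{U}_{0,\lambda}\ls N$.

Let $\Phi_t$ be the flow of a smooth vector field which is tangent to $\Sigma$ and compactly supported in $\Omega$. Regard $S-bU$ as a given source. Then $U\circ\Phi_t$ solves a problem of the same form. Its bulk coefficient differs from the original one by $O(|t|)$, its surface coefficient by $O(\lambda|t|^{1/2})$, and its source by $O(N|t|)$ in $H^{-1}(\Omega)$. Testing the difference of the two problems with $U\circ\Phi_t-U$ yields
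\[
\nm{U\circ\Phi_t-U}_{0,\lambda}\ls N|t|^{1/2},\qquad |t|\le1 .
\]
Choose the fields to agree locally with coordinate fields of $\Sigma$. Then the first differences of $\phi$ in $H^{1/2}$, and those of $\sqrt\lambda\ns\phi$ in $L^2$, are $O(N|t|^{1/2})$. Since $s<1/2$,
\[
\nm{\phi}_{H^{1/2+s}}+\sqrt\lambda\nm{\ns\phi}_{H^s}\ls N.
\]
Regularity for the Dirichlet problems in $\Omega_0$ and $\Omega_1$ gives the remaining bounds.
\end{proof}

We shall also split $\phi=\phi'+\phi''$ by cutting the spectrum of $\sqrt{-\Delta_\Sigma}$ at a frequency $1/\vartheta\ge1$. Then $\phi'$ is smooth and
\begin{equation}\label{split}
\nm{\ns\phi'}+\vartheta^{1-s}\nm{\ns\phi'}_{H^1}+\vartheta^{-s}\nm{\ns\phi''}\ls\nm{\ns\phi}_{H^s}.
\end{equation}

\subsection{Approximate Solution}

Let $\Phi$ be the identity on $\Omega_0$. On $\Omega_1$ let $\Phi(x)=x+\zeta_0(z)\delta(y)n(y)$, where $\zeta_0$ is a fixed cut-off with small support that equals $1$ near $0$. Then $\Phi$ maps $\Omega_i$ diffeomorphically onto $M_i$, and differs from the identity by $O(h)$ in every $C^k$ norm. In particular, Sobolev inequalities on $M_i$ hold uniformly in $h$. For $U\in\hh$ put
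\[
\tilde U=U\circ\Phi^{-1}\ \text{ in }M,\qquad \tilde U=\phi\ \text{ in }\Lambda.
\]
Then $\tilde U\in H^1(\Omega)$, $\tilde U=U$ near $\p\Omega$, and
\begin{equation}\label{transplant}
\nm{\tilde U-U}\ls\sqrt h\nm{U}_{H^1(\Omega)},\qquad \nm{\nabla\tilde U}_{L^2(\Lambda)}\ls\sqrt h\nm{\ns\phi}.
\end{equation}
Interpolation between $H^{1/2+s}(\Sigma)$ and $H^{1+s}(\Sigma)$ gives $\nm{\ns\phi}\ls\lambda^{s-1/2}\nm{U}_{s,\lambda}$. As $\lambda\ge h^2/\e$ and $2s-1/2\ge s/3$, we obtain
\begin{equation}\label{small}
\sqrt h\,|\ln\e|\,\nm{\ns\phi}\ls h^{2s-1/2}\nm{U}_{s,\lambda}\le m^s\nm{U}_{s,\lambda}.
\end{equation}

\section{Free Transport in the Layer with Geometric Correction}

Almost every line meets $W$ transversally in finitely many points. A \emph{chord} is a component of the intersection of such an oriented line with $\Lambda$. It has a direction $w$, an initial point $x^-$, a final point $x^+$, a length $r$, and cosines $\mu^\pm=|w\cdot\nu(x^\pm)|$. The measure
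\[
\mathrm{d}\gamma=\frac{\mu^+\ud x^+\ud w}{4\pi}=\frac{\mu^-\ud x^-\ud w}{4\pi}=\frac{\mu^+\mu^-\ud x^+\ud x^-}{4\pi r^2}
\]
on chords is invariant under reversal, and $\int_\Lambda\br{f}\ud x=\int\big(\int_{\rm chord}f\big)\ud\gamma$. For functions on $\Sigma$ we set $[\phi]=\phi(x^+)-\phi(x^-)$ and
\begin{equation}\label{chord form}
\cc(\phi,\xi)=\frac12\int[\phi][\xi]\ud\gamma=\int[\phi]\,\xi(x^+)\ud\gamma .
\end{equation}

For $x=y+zn(y)\in\Lambda$ write $w=\sqrt{1-\mu^2}\,\tau+\mu n(y)$, so that $\mathrm{d}w=\mathrm{d}\mu\ud\tau$. Let $r_+(x,w)$ be the forward exit time from $\Lambda$. The chord through $(x,w)$ has length $r=r_+(x,w)+r_+(x,-w)$. Since $\nabla z=n$ and $(\nabla^2z)n=0$, the coordinates of $x+tw$ satisfy, for $t$ below a fixed $t_0>0$,
\begin{equation}\label{Taylor}
z(t)=z+\mu t+\frac{\kappa t^2}{2}+O(ht^2+\mu^2t^2+t^3),\qquad \delta(y(t))=\delta(y)+O(ht).
\end{equation}

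\subsection{Estimates of Chords}

\begin{lemma}\label{tail}
Uniformly in $x\in\Lambda$ and $\tau$, we have $|\{\mu:r_+>t\}|\ls h/t$. Consequently, for $0<\varrho\le1$ and $f\in L^2(\Sigma)$,
\begin{gather}
\int_{-1}^1r_+\ud\mu\ls h|\ln h|,\qquad \int_{-1}^1r_+\mathbf{1}_{r_+>\varrho}\ud\mu\ls h(1+|\ln\varrho|),\label{moments}\\
\int\Big(\int_{\rm chord}|f|\Big)^2\ud\gamma\ls h^2|\ln h|\,\nm{f}^2.\label{chord bound}
\end{gather}
In particular, $\cc(\phi,\phi)\ls\e\lambda\nm{\ns\phi}^2$.
\end{lemma}

\begin{proof}
As $r_+$ is bounded, it suffices to treat $Ch\le t\le t_0$ with $C$ large and $t_0$ small. If $r_+>t$, then $0<z(t)\ls h$, and (\ref{Taylor}) gives $|\mu|\le1/2$. On this interval,
\[
\p_\mu z(t)=t\,\nabla z(x+tw)\cdot\p_\mu w=t(1+O(t))\ge t/2.
\]
This proves the first claim, and (\ref{moments}) follows by integration in $t$. By Cauchy's inequality, the left side of (\ref{chord bound}) is at most $\int_\Lambda f^2\br{r}\ud x$.
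\end{proof}

\begin{lemma}\label{short}
(i) If $y,y'\in\Sigma$ and $|y-y'|\le h^{9/10}$, then the segment from $y$ to $y'+\delta(y')n(y')$ is a chord. It satisfies $r\asymp h+|y-y'|$ and $\mu^\pm\asymp h/r$.

(ii) A chord with $\mu^+\ge h^{1/3}$ has length $r=(1+O(h^{1/3}))\,\delta(x^+)/\mu^+$.
\end{lemma}

\begin{proof}
The walls are the zero sets of $z$ and $z-\delta$. These functions have bounded second derivatives and gradients of length $1+O(h)$. Along the segment in (i), each of them increases by an amount $\asymp h$, while $r^2\ll h$. So both have derivative $\asymp h/r$ on the whole segment, which proves (i).

For (ii), let $f$ be the one of $z$ and $\delta-z$ that vanishes at $x^+$. Then $\Lambda=\{0<f<\delta\}$. For $0<t\le2\delta(x^+)/\mu^+$ we have $f(x^+-tw)=\mu^+t(1+O(h^{1/3}))$ and $\delta(x^+-tw)=\delta(x^+)(1+O(t))$.
\end{proof}

The walls are smooth uniformly in $h$, are at distance $\gtrsim h$ from each other, and have normals $\pm n+O(h)$. This gives two further facts.
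\begin{enumerate}
\item[(W1)] A ray entering $M$ through $W$ with cosine $\mu$ remains in $M$ for a length at least $c\mu$, by the interior ball condition.
\item[(W2)] For $x',x''\in W$ we have $\min_\pm|\nu(x')\pm\nu(x'')|\ls|x'-x''|$.
\end{enumerate}

\begin{lemma}\label{grazing}
Let $\mu_*(x,w)$ be the minimum of $|w\cdot\nu|$ over the points where the line $x+\mathbb{R}w$ meets $W$, with $\mu_*=1$ if there are none. For fixed $c>0$, we have $\br{\ue^{-c\mu_*/\e}}\ls\e|\ln\e|$ uniformly in $x\in\Omega$.
\end{lemma}

\begin{proof}
It is enough to show $|\{w:\mu_*\le t\}|\ls t|\ln t|$ for $t<1/2$. The radial projection from $W$ to the unit sphere around $x$ has Jacobian $|w\cdot\nu(x')|/|x-x'|^2$. So the intersection points $x'$ with $|x-x'|\ge t$ account for a set of directions of measure at most
\[
2t\int_{W\setminus B(x,t)}|x-x'|^{-2}\ud x'\ls t|\ln t|.
\]
By (W2), the points with $|x-x'|<t$ account only for directions in one band $|w\cdot\nu_0|\ls t$.
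\end{proof}

\subsection{Analysis along the Characteristics}

Define
\[
I(y,\tau)=\int_0^{\delta(y)}\!\!\int_{-1}^1(1-\mu^2)\,r_+\ud\mu\ud z,\qquad
T_h(y)=\frac1{4\pi}\int I(y,\tau)\,\tau\otimes\tau\ud\tau,
\]
and measure the long chords by
\[
L_\varrho=\sup_{y\in\Sigma}\int_0^{\delta(y)}\br{r\mathbf{1}_{r>\varrho}}\ud z.
\]
By (\ref{moments}), $I\ls h^2|\ln h|$ and $L_\varrho\ls h^2(1+|\ln\varrho|)$.

\begin{lemma}\label{parabola}
There is $C_0$ with the following property. If $|\kappa|\ge C_0h^{1/3}$, then $r_+\ls h^{1/3}$ for all $z$ and $\mu$, and
\[
I=\frac{\delta^2}{2}\Big(\ln\frac{2}{\delta|\kappa|}+\frac52\Big)+O\Big(h^2|\ln h|\,\frac{h^{1/2}}{|\kappa|^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The characteristics of (\ref{force}).}
Let $P(t)=z+\mu t+\kappa t^2/2$. Let $I^*(\delta)$ be the integral $I$ with $r_+$ replaced by the exit time of $P$ from $(0,\delta)$. By reflection of the strip we may take $\kappa>0$ in this step. With $z'=P(t)$, we have
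\[
P(\theta t)=(1-\theta)z+\theta z'-\frac{\kappa t^2}{2}\theta(1-\theta),\qquad 0\le\theta\le1.
\]
Hence $P$ stays in $(0,\delta)$ on $[0,t]$ exactly when $z,z'\in(0,\delta)$ and $t<t_*:=\sqrt{2/\kappa}\,(\sqrt z+\sqrt{z'})$. Changing variables from $\mu$ to $z'$ gives
\[
I^*(\delta)=\int_0^\delta\!\!\int_0^\delta\!\!\int_0^{t_*}(1-\mu^2)_+\frac{\mathrm{d}t}{t}\ud z\ud z',\qquad \mu=\frac{z'-z}{t}-\frac{\kappa t}{2}.
\]
Dropping $\kappa t/2$ changes the inner integral by $O(\kappa t_*)$. Since $|z-z'|/t_*\le\sqrt{\kappa\delta}$, the inner integral equals
\[
\ln\frac{t_*}{|z-z'|}-\frac12+O(\sqrt{\kappa\delta})=\ln\frac{\sqrt{2/\kappa}}{|\sqrt z-\sqrt{z'}|}-\frac12+O(\sqrt{\kappa\delta}).
\]
Using $\int_0^1\int_0^1\ln|\sqrt z-\sqrt{z'}|\ud z\ud z'=-7/4$, we find
\begin{equation}\label{model}
I^*(\delta)=\frac{\delta^2}{2}\Big(\ln\frac{2}{\delta|\kappa|}+\frac52\Big)+O(\delta^{5/2}).
\end{equation}

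\emph{Step 2: Comparison.}
Let $t_1=5\sqrt{\delta/|\kappa|}\ls h^{1/3}$. By Step 1, $P$ leaves any strip of width $2\delta$ before time $t_1$. Let $t\le t_1$, and suppose that $z(t)$ or $P(t)$ is $O(h)$. Then $|\mu|t\ls h+t^2$, so (\ref{Taylor}) gives
\[
|z(t)-P(t)|+|\delta(y(t))-\delta|\le C(ht_1+t_1^3)\le\eta\delta,\qquad \eta=C'h^{1/2}|\kappa|^{-3/2}.
\]
For large $C_0$ we have $\eta\le1/4$. Therefore $r_+$ is at least the exit time of $P$ from $(\eta\delta,\delta-\eta\delta)$, and at most its exit time from $(-\eta\delta,\delta+\eta\delta)$. Thus $r_+\le t_1$ and
\[
I^*((1-2\eta)\delta)\le I\le I^*((1+2\eta)\delta).
\]
Now apply (\ref{model}).
\end{proof}

\begin{lemma}\label{conductance}
(i) For every $\Sigma$, the tensors $T_h/(h^2|\ln h|)$ are uniformly bounded and tend to $B_0$ almost everywhere.

(ii) If $\ff=\emptyset$, then for a large constant $C_1$,
\[
\sup_\Sigma|T_h-D_h|+L_{C_1h^{1/3}}\ls h^{1/6}\,h^2|\ln h|.
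\]
\end{lemma}

\begin{proof}
\emph{Step 1: Points outside $\ff$.}
Here $\kappa\ne0$ for almost every $\tau$. For those $\tau$, Lemma \ref{parabola} gives $I/(h^2|\ln h|)\to a^2/2$. By dominated convergence, $T_h/(h^2|\ln h|)\to(a^2/8)\mathrm{Id}$.

\emph{Step 2: Points of $\ff$.}
The gradient of a smooth function vanishes almost everywhere on its zero set. Iterating this in charts, we see that $\II$ vanishes to infinite order at almost every $y\in\ff$. At such a point, $\Sigma$ has contact of infinite order with its tangent plane.

Fix $\eta\in(0,1)$. For $t\le h^\eta$ we then have $z(t)=z+\mu t+o(h)$ and $\delta(y(t))=\delta+o(h)$. Compare with flat strips of width $\delta+o(h)$, as in Lemma \ref{parabola}. The contribution of $\min(r_+,h^\eta)$ to $I$ is then
\[
(1+o(1))\int_0^\delta\!\!\int_0^\delta\!\!\int_0^{h^\eta}\Big(1-\frac{(z-z')^2}{t^2}\Big)_+\frac{\mathrm{d}t}{t}\ud z\ud z'=(1-\eta+o(1))\,\delta^2|\ln h|.
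\]
By (\ref{moments}), the rest of $I$ is $O(h^2(1+\eta|\ln h|))$. Letting $h\to0$ and then $\eta\to0$ gives $I/(h^2|\ln h|)\to a^2$. This proves (i).

\emph{Step 3: The case $\ff=\emptyset$.}
By (\ref{sublevel}), the directions with $|\kappa|<C_0h^{1/3}$ have measure $O(h^{1/6})$. They contribute $O(h^{1/6}h^2|\ln h|)$ to $T_h$ and to $L_\varrho$ by (\ref{moments}), and to $D_h$ by (\ref{sublevel}). The other directions carry no chord longer than $C_1h^{1/3}$. For them we use Lemma \ref{parabola} together with
\[
\int_{|\kappa|\ge C_0h^{1/3}}h^{1/2}|\kappa|^{-3/2}\ud\tau\ls h^{1/6},
\]
which again follows from (\ref{sublevel}).
\end{proof}

\subsection{Localization}

\begin{lemma}\label{local}
For smooth $\phi$, for $\xi\in H^1(\Sigma)$ and for $h\le\varrho\le1$,
\[
\Big|\cc(\phi,\xi)-\int_\Sigma T_h\ns\phi\cdot\ns\xi\Big|\ls\Big(\varrho\,h^2|\ln h|\,\nm{\ns\phi}_{H^1}+L_\varrho\nm{\ns\phi}\Big)\nm{\ns\xi}.
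\]
\end{lemma}

\begin{proof}
In $\Lambda$ we have $\nabla\phi=(\mathrm{Id}+O(h))\ns\phi$ and $\mathrm{d}x=(1+O(h))\ud y\ud z$. So, up to an error $O(h^3|\ln h|\nm{\ns\phi}\nm{\ns\xi})$, the integral over $\Sigma$ equals
\[
\frac12\int_\Lambda\br{r(w\cdot\nabla\phi)(w\cdot\nabla\xi)}\ud x=\frac12\int\Big(r\int_{\rm chord}(w\cdot\nabla\phi)(w\cdot\nabla\xi)\Big)\ud\gamma .
\]
On each chord, the difference between the last bracket and $[\phi][\xi]$ is bounded by each of
\[
r\int_{\rm chord}|\nabla^2\phi|\int_{\rm chord}|\nabla\xi|\qquad\text{and}\qquad
2\Big(r\int_{\rm chord}|\nabla\phi|^2\Big)^{1/2}\Big(r\int_{\rm chord}|\nabla\xi|^2\Big)^{1/2}.
\]
For $r\le\varrho$, use the first bound and (\ref{chord bound}). For $r>\varrho$, use the second bound and the definition of $L_\varrho$.
\end{proof}

\section{Remainder Estimate}

\subsection{Preliminaries}

Let $\ell(x,x')=\int_{[x,x']}\sigma\chi$ be the optical length. Let $x_b=x-t_bw$ be the first backward exit point from $\Omega$. For $V\in L^2(M)$, the function
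\[
\TT V(x,w)=\frac1\e\int_0^{t_b}\ue^{-\ell(x,x-tw)/\e}(\sigma\chi V)(x-tw)\ud t
\]
solves $\e w\cdot\nabla f+\sigma\chi(f-V)=0$ with zero in-flow. On $L^2(M,\sigma\ud x)$, the Peierls operator $V\mapsto\br{\TT V}$ has the symmetric kernel
\[
K(x,x')=\mathbf{1}_{[x,x']\subset\Omega}\,\frac{\ue^{-\ell(x,x')/\e}}{4\pi\e|x-x'|^2}.
\]
Its total mass is $1-p(x)$, where $p(x)=\br{\ue^{-\ell(x,x_b)/\e}}\ge\ue^{-C/\e}$. So its norm is less than $1$. Along characteristics, (\ref{transport}) reads
\begin{equation}\label{mild}
u=\TT\rho+g(x_b)\ue^{-\ell(x,x_b)/\e},\qquad \rho=\bar u+\frac{\e^2}{\sigma}(S-b\bar u).
\end{equation}
When $\e^2b\le\sigma$, the velocity average of (\ref{mild}) is a contraction for $\bar u$. This proves existence and uniqueness.

The energy of $V$ is
\begin{equation}\label{energy}
\begin{split}
\ee(V)&=\frac1{\e^2}\int_M\sigma(V-\br{\TT V})V\\
&=\frac1{2\e^2}\iint_{M\times M}\sigma(x)\sigma(x')K(x,x')|V(x)-V(x')|^2+\frac1{\e^2}\int_M\sigma pV^2 .
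\end{split}
\end{equation}
We associate with $V$ the adjoint intensity and its current,
\[
V^*(x,w)=\TT V(x,-w),\qquad j=\e^{-1}\br{wV^*}.
\]
They satisfy
\begin{equation}\label{adjoint}
\e w\cdot\nabla V^*=\sigma\chi(V^*-V),\qquad \int_M\sigma\br{|V^*-V|^2}\le\e^2\ee(V).
\end{equation}
For the inequality, multiply the equation by $V^*$ to get $\int_M\sigma\br{(V^*-V)V^*}\le0$, and add $\e^2\ee(V)=\int_M\sigma\br{(V-V^*)V}$. Note that $V^*$ is constant on each chord.

\subsection{Uniform Energy Estimate}

The energy controls a gradient in the medium and, at a suitable scale, a gradient on the surface. We extract them by local averaging, in the manner of \cite{BBM}.

\begin{lemma}\label{coercive}
Let $\ee(V)\le1$. There exist $V^\sharp\in H^1(M)$, vanishing on $\p\Omega$, and $\xi\in H^1(\Sigma)$ with the following properties, where $\xi_0(y)=V^\sharp(y)$ and $\xi_1(y)=V^\sharp(y+\delta(y)n(y))$ are the traces on the two walls:
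\begin{gather}
\nm{V^\sharp}_{H^1(M)}+\e^{-1}\nm{V-V^\sharp}\ls1,\label{co 1}\\
\int_{\mu^\pm\ge\e}|V^*-V^\sharp(x^\pm)|^2\ud\gamma+\int_M\ue^{-cd/\e}\big(V^2+\br{|V^*|^2}\big)\ls\e\quad\text{for each fixed }c>0,\label{co 2}\\
\nm{\xi}_{H^{1/2}}+\sqrt\lambda\nm{\ns\xi}\ls1,\qquad \nm{\xi-\xi_0}^2+\nm{\xi-\xi_1}^2\ls\e\,m^{-2/3}.\label{co 3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Averaging in the medium.}
Let $\omega$ be a standard mollifier supported in the unit ball. For $x\in M_i$ put
\[
V^a(x)=\int_{M_i}\omega\Big(\frac{x-x'}\e\Big)V(x')\ud x'\bigg/\int_{M_i}\omega\Big(\frac{x-x'}\e\Big)\ud x'.
\]
The denominator is $\asymp\e^3$ and constants are preserved, so
\[
|V^a-V|(x)+\e|\nabla V^a(x)|\ls\e^{-3}\int_{M_i\cap B(x,\e)}|V(x')-V(x)|\ud x'.
\]
If $\operatorname{dist}(x,\p\Omega)>\e$, then $K(x,x')\gtrsim\e^{-3}$ in this integral. If $\operatorname{dist}(x,\p\Omega)\le2\e$, then $p(x)\ge c$. Let $V^\sharp$ be $V^a$ times a cut-off that rises from $0$ to $1$ between these two distances. Then (\ref{energy}) gives $\nm{\nabla V^\sharp}+\e^{-1}\nm{V-V^\sharp}\ls1$. Poincar\'e's inequality gives $\nm{V^\sharp}_{H^1(M_1)}\ls1$.

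\emph{Step 2: Crossing the layer.}
By (\ref{adjoint}), the function $Z=V^*-V^\sharp$ on $M\times\Sp$ satisfies $\nm{Z}+\e\nm{w\cdot\nabla Z}\ls\e$. If $\mu^\pm\ge\e$, then by (W1) the line continues in $M$ for a length $c\e$ beyond $x^\pm$. On that segment,
\[
|Z(x^\pm,w)|^2\ls\e^{-1}\int|Z|^2+\e\int|w\cdot\nabla Z|^2.
\]
For a fixed sign, these segments are disjoint on each line. Integration in $\gamma$ gives the first bound in (\ref{co 2}). Since $V^*$ is constant on chords,
\begin{equation}\label{jump}
\int_{\mu^+\ge\e,\ \mu^-\ge\e}|V^\sharp(x^+)-V^\sharp(x^-)|^2\ud\gamma\ls\e .
\end{equation}
Define
\[
\Theta(t)=t^{-4}\iint_{|y-y'|\le t}|\xi_0(y)-\xi_1(y')|^2\ud y\ud y'.
\]
On the chords of Lemma \ref{short}(i), we have $\mathrm{d}\gamma\asymp h^2(h+|y-y'|)^{-4}\ud y\ud y'$. Those with $|y-y'|\le h$ have $\mu^\pm\asymp1$, so (\ref{jump}) gives $h^2\Theta(h)\ls\e$. It follows that $\nm{\xi_0}\ls\nm{\xi_1}+\sqrt\e\ls1$, and this completes (\ref{co 1}). The second bound in (\ref{co 2}) follows from (\ref{co 1}), (\ref{adjoint}) and the trace theorem on the level sets of $d$.

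A chord of Lemma \ref{short}(i) that is not counted in (\ref{jump}) has both cosines $O(\e)$. Such chords contribute at most $C\e^2(\nm{\xi_0}^2+\nm{\xi_1}^2)$. Therefore
\begin{equation}\label{scales}
h^2\int_h^{h^{9/10}}\Theta(t)\frac{\mathrm{d}t}{t}\ls\iint_{|y-y'|\le h^{9/10}}\frac{h^2|\xi_0(y)-\xi_1(y')|^2}{(h+|y-y'|)^4}\ud y\ud y'\ls\e .
\end{equation}

\emph{Step 3: Averaging on the surface.}
Let $A_t$ be the normalized average on $\Sigma$ with weight $\omega(2(y-y')/t)$. The functions $A_t\xi_0-\xi_1$, $A_t\xi_1-\xi_0$, $A_t\xi_0-A_t\xi_1$ and $t\ns A_t\xi_0$ are bounded by local means of $|\xi_0(y)-\xi_1(y')|$ over pairs with $|y-y'|\le t$. Hence
\begin{equation}\label{average}
\nm{A_t\xi_0-\xi_0}^2+\nm{A_t\xi_0-\xi_1}^2+t^2\nm{\ns A_t\xi_0}^2\ls t^2\Theta(t).
\end{equation}
The choice $t=h$ shows that $\nm{\xi_0-\xi_1}^2\ls\e$.

By (\ref{scales}), there is $t\in[h,h^{9/10}]$ with $\Theta(t)\ls1/\lambda$. Put $\xi=A_t\xi_0$ for this $t$. Then (\ref{average}) gives $\lambda\nm{\ns\xi}^2\ls1$ and $\nm{\xi-\xi_i}^2\ls\e h^{-1/5}$. Since $\nm{\xi_0}_{H^{1/2}}\ls1$, we also have $\nm{\xi}_{H^{1/2}}\ls1$ and $\nm{\xi-\xi_0}^2\ls t$. Altogether,
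\[
\nm{\xi-\xi_i}^2\ls\min\big(\e h^{-1/5},\ \e+h^{9/10}\big).
\]
If $h^{9/10}\le\e$, the right side is at most $2\e$. Otherwise $m^3\le2h^{9/10}$, so $h^{-1/5}\ls m^{-2/3}$. This proves (\ref{co 3}).
\end{proof}

\subsection{Estimate of the Current in the Layer}

The next lemma says that, in a weak sense, the walls emit isotropically with intensity $\xi$.

\begin{lemma}\label{current}
Let $V$ and $\xi$ be as in Lemma \ref{coercive}. For $\phi\in H^{1+s}(\Sigma)$,
\[
\Big|\int_\Lambda\nabla\phi\cdot j-\frac1\e\cc(\phi,\xi)\Big|\ls m^s\sqrt\lambda\,\nm{\ns\phi}_{H^s}+\sqrt h\,|\ln\e|\,\nm{\ns\phi}.
\]
\end{lemma}

\begin{proof}
By (\ref{chord form}), the quantity to be bounded is $\e^{-1}\int[\phi](V^*-\xi(x^+))\ud\gamma$. Beyond $x^+$, the ray first runs in $M$ for a length $t_1\ge c\mu^+$. Write $V^*=V_1^*+V_2^*$, where $V_1^*$ is the part of the defining integral over this first segment. Let $0\le\zeta\le1$ be smooth, with $\zeta(\mu)=0$ for $\mu\le m$, $\zeta(\mu)=1$ for $\mu\ge2m$, and $|\zeta'|\ls1/m$. With $\zeta=\zeta(\mu^+)$, our quantity is $Q_1+Q_2+Q_3$, where
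\begin{gather*}
Q_1=\frac1\e\int(1-\zeta)[\phi]V_2^*\ud\gamma,\qquad
Q_2=\frac1\e\int(1-\zeta)[\phi]\big(V_1^*-\xi(x^+)\big)\ud\gamma,\\
Q_3=\frac1\e\int\zeta\,[\phi]\big(V^*-\xi(x^+)\big)\ud\gamma .
\end{gather*}

\emph{Step 1: Rays that return to the layer.}
We have $|Q_1|\le\e^{-1}\int_\Lambda|\nabla\phi|\br{|V_2^*|}\ud x$. If $x'=x+tw$ contributes to $V_2^*(x,w)$, then $[x,x']$ contains the whole first segment. So $\ell(x,x')\gtrsim\mu_*(x,w)$. We also have $\ell(x,x')\gtrsim d(x')$, since $x\in\Lambda$. Hence
\[
\ue^{-\ell/\e}\le\ue^{-\ell/2\e}\,\ue^{-c\mu_*/\e}\,\ue^{-cd(x')/\e}.
\]
The function $\mu_*$ is constant along lines, and $\int\chi\ue^{-\ell/\e}\ud t\ls\e$. Cauchy's inequality in $(x,w,t)$ thus gives
\[
|Q_1|\ls\frac1{\e^2}\Big(\e\int_\Lambda|\nabla\phi|^2\br{\ue^{-c\mu_*/\e}}\Big)^{1/2}\Big(\int_M\ue^{-2cd/\e}V^2\br{\ue^{-c\mu_*/\e}}\Big)^{1/2}.
\]
By Lemma \ref{grazing} and (\ref{co 2}), $|Q_1|\ls\sqrt h\,|\ln\e|\,\nm{\ns\phi}$.

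\emph{Step 2: Grazing rays.}
Let $f=\e^{-1}|V-V^\sharp|+|\nabla V^\sharp|$, so that $\nm{f}\ls1$. Express $V^\sharp(x^++tw)-V^\sharp(x^+)$ as the integral of its derivative. This gives
\[
|V_1^*-V^\sharp(x^+)|\ls\int_0^{t_1}\ue^{-ct/\e}f(x^++tw)\ud t+\ue^{-c\mu^+/\e}|V^\sharp(x^+)|.
\]
Square, integrate, and change variables to $x=x^++tw$:
\[
\int_{\mu^+\le2m}|V_1^*-V^\sharp(x^+)|^2\ud\gamma\ls\e\int_Mf^2\br{\ue^{-ct/\e}\mathbf{1}_{\mu^+\le2m}}\ud x+\e^2.
\]
On the right, $x^+=x-tw$ is the first backward exit point from $M$, and only rays with $x^+\in W$ are counted. Let $x'$ be a point of $W$ nearest to $x$. Then $|x'-x^+|\le2t$, so (W2) gives $|w\cdot\nu(x')|\le2m+Ct$. The velocity average is therefore $O(m+\e)=O(m)$. Adding (\ref{co 3}), we get
\[
\int_{\mu^+\le2m}|V_1^*-\xi(x^+)|^2\ud\gamma\ls\e m+m^2\e m^{-2/3}\ls\e m.
\]
By Lemma \ref{tail}, $|Q_2|\ls m^{1/2}\sqrt\lambda\nm{\ns\phi}$.

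\emph{Step 3: Transversal rays.}
Since $m\ge\e$, the bounds (\ref{co 2}) and (\ref{co 3}) give
\begin{equation}\label{transversal}
\int\zeta|V^*-\xi(x^+)|^2\ud\gamma\ls\e m^{-2/3},\qquad\text{and so}\qquad |Q_3(\phi)|\ls m^{-1/3}\sqrt\lambda\nm{\ns\phi}.
\end{equation}
In this step and the next, let $\phi$ be smooth. Put
\[
J=\frac{\delta(x^+)}{\mu^+}\big(w-\mu^+\nu(x^+)\big)\cdot\nabla\phi(x^+).
\]
For $\mu^+\ge m$, Lemma \ref{short}(ii) applies and gives $r\ls h/m\le m^2$. As $|\nu\cdot\nabla\phi|\ls h|\nabla\phi|$, we obtain
\[
|[\phi]-J|\ls\frac{hm}{\mu^+}|\nabla\phi(x^+)|+m^2\int_{\rm chord}|\nabla^2\phi|.
\]
By (\ref{chord bound}) and $|\ln m|\le|\ln h|$,
\[
\int\zeta|[\phi]-J|^2\ud\gamma\ls\e\lambda\big(m^2\nm{\ns\phi}^2+m^4\nm{\ns\phi}_{H^1}^2\big).
\]
Moreover $\int\zeta J\xi(x^+)\ud\gamma=0$, because $J$ is odd in the component of $w$ tangent to $W$. With (\ref{transversal}), this yields
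\begin{equation}\label{Q3}
\Big|Q_3(\phi)-\frac1\e\int\zeta JV^*\ud\gamma\Big|\ls\sqrt\lambda\big(m^{2/3}\nm{\ns\phi}+m^{5/3}\nm{\ns\phi}_{H^1}\big).
\end{equation}

\emph{Step 4: Cancellation in the azimuth.}
Extend $a\nabla\phi|_W$ into $M$ as a constant along the normals of $W$, and multiply by a fixed cut-off in $d$. Call the result $X$. With $\mu=w\cdot\nabla d(x)$, define on $M\times\Sp$
\[
\Psi=h\,(w-\mu\nabla d)\cdot X\ \frac{\zeta(\mu)}{\mu}\exp\Big(-\frac{\sigma d}{\e\mu}\Big).
\]
Then $\Psi=\zeta J$ on $W$, and $\br{\Psi}=0$ at every point. Differentiation shows that $\Xi=w\cdot\nabla\Psi+\sigma\Psi/\e$ obeys
\[
|\Xi|\ls h\,\mathbf{1}_{\mu\ge m}\Big(\frac{|\nabla X|}{\mu}+\frac{|X|}{\mu^2}\Big)\ue^{-cd/(\e\mu)}.
\]
Integrating first in $d$ and then in $\mu$, we get
\[
\int_M\ue^{cd/\e}\br{\Xi^2}\ls\e h^2\big(|\ln h|\nm{\ns\phi}_{H^1}^2+m^{-2}\nm{\ns\phi}^2\big).
\]
By (\ref{adjoint}), $w\cdot\nabla(\Psi V^*)=\Xi V^*-\sigma\Psi V/\e$. The last term has zero velocity average. So Green's identity gives $\int\zeta JV^*\ud\gamma=-\int_M\br{\Xi V^*}$. Using (\ref{co 2}), we find
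\[
\frac1\e\Big|\int\zeta JV^*\ud\gamma\Big|\ls\sqrt{\e\lambda}\,\big(\nm{\ns\phi}_{H^1}+m^{-1}\nm{\ns\phi}\big).
\]
Since $\e\le m^3$, this bound and (\ref{Q3}) imply
\begin{equation}\label{Q3 smooth}
|Q_3(\phi)|\ls\sqrt\lambda\big(m^{1/2}\nm{\ns\phi}+m^{3/2}\nm{\ns\phi}_{H^1}\big).
\end{equation}

\emph{Step 5: Interpolation.}
For general $\phi$, use (\ref{split}) with $\vartheta=m^{11/6}$. Apply (\ref{Q3 smooth}) to $\phi'$ and (\ref{transversal}) to $\phi''$:
\[
|Q_3(\phi)|\ls\big(m^{1/2}+m^{11s/6-1/3}\big)\sqrt\lambda\nm{\ns\phi}_{H^s}.
\]
Both exponents are at least $s$, because $2/5\le s<1/2$.
\end{proof}

\subsection{$L^2$ Estimate}

For $U\in\hh$ define the residual
\[
\Res(U)=\sup\Big\{\Big|\mathfrak{a}(U,V)+\frac1\e\cc(U|_\Sigma,V|_\Sigma)-\int_\Omega SV\Big|:\ V\in\hh_0,\ \nm{V}_{0,\lambda}\le1\Big\}.
\]

\begin{theorem}\label{remainder}
Let $U\in\hh$ satisfy $U=g$ on $\p\Omega$. Then the solution of (\ref{transport}) obeys
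\[
\nm{u-U}_{L^2(\Omega\times\Sp)}\ls\Res(U)+m^s\big(\nm{U}_{s,\lambda}+\nm{S}\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Equation for the remainder.}
Let $\rho$ be as in (\ref{mild}), and put $R=\rho-\tilde U$ on $M$. Integration by parts along characteristics turns (\ref{mild}) into
\begin{equation}\label{decomposition}
u=\tilde U+\TT R-\e\psi,\qquad \psi(x,w)=\frac1\e\int_0^{t_b}\ue^{-\ell(x,x-tw)/\e}\,w\cdot\nabla\tilde U(x-tw)\ud t.
\end{equation}
The definition of $\rho$ is equivalent to $\e^{-2}\sigma(\rho-\bar u)=c_\e(S-b\rho)$, where $c_\e=\sigma/(\sigma-\e^2b)=1+O(\e^2)$. Hence
\[
\e^{-2}\sigma(R-\br{\TT R})+c_\e bR=c_\e(S-b\tilde U)-\e^{-1}\sigma\br{\psi}\quad\text{in }M.
\]
To bound $\ee(R)$ we may suppose $R\ne0$. Multiply by $V=R/\sqrt{\ee(R)}$. Fubini's theorem along lines gives $\e^{-1}\int_M\sigma\br{\psi}V=\int_\Omega\nabla\tilde U\cdot j$. As $b\ge0$, we arrive at
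\begin{equation}\label{basic}
\sqrt{\ee(R)}\le\int_Mc_\e(S-b\tilde U)V-\int_\Omega\nabla\tilde U\cdot j .
\end{equation}

\emph{Step 2: A test function for the limit problem.}
Apply Lemma \ref{coercive} to $V$. Let $E_i$ be harmonic in $\Omega_i$, equal to $\xi-\xi_i$ on $\Sigma$, and zero on $\p\Omega$ if $i=1$. Put
\[
\hat V=V^\sharp\circ\Phi+E_i\quad\text{in }\Omega_i.
\]
Then $\hat V\in\hh_0$, $\hat V|_\Sigma=\xi$ and $\nm{\hat V}_{0,\lambda}\ls1$. By (\ref{co 3}) and $\e\le m^3$,
\begin{equation}\label{extension}
\nm{E_i}_{H^{1-s}(\Omega_i)}\ls\nm{\xi-\xi_i}_{H^{1/2-s}}\ls\nm{\xi-\xi_i}^{2s}\nm{\xi-\xi_i}_{H^{1/2}}^{1-2s}\ls m^s.
\end{equation}
In particular $\nm{\hat V-\chi V}_{L^2(\Omega)}\ls m^s+\sqrt h+\e\ls m^s$. Together with (\ref{transplant}), this gives
\begin{equation}\label{source}
\int_Mc_\e(S-b\tilde U)V=\int_\Omega(S-bU)\hat V+O\big(m^s(\nm{S}+\nm{U}_{s,\lambda})\big).
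\end{equation}

\emph{Step 3: The current.}
Let $G=(V^*-V)/\e$ on $M\times\Sp$. By (\ref{adjoint}), $\nm{G}\ls1$ and
\[
\sigma j=\sigma\br{wG}=\frac13\nabla V+\e\,\nabla\cdot\br{w\otimes w\,G}\quad\text{in }\mathcal{D}'(M).
\]
By (\ref{co 1}), the field $\sigma j-\frac13\nabla V^\sharp$ is thus $O(1)$ in $L^2(M_i)$ and $O(\e)$ in $H^{-1}(M_i)$. For $s<1/2$ we have $[L^2,H_0^1]_s=H^s$. So this field is $O(\e^s)$ in the dual of $H^s(M_i)$, and
\[
\int_M\nabla\tilde U\cdot j=\int_M\frac{\nabla\tilde U\cdot\nabla V^\sharp}{3\sigma}+O(\e^s\nm{U}_{s,\lambda}).
\]
The change of variables $\Phi$ costs $O(h\nm{U}_{s,\lambda})$. By the same interpolation, $\nabla$ maps $H^{1-s}(\Omega_i)$ into the dual of $H^s(\Omega_i)$. Hence (\ref{extension}) allows us to replace $V^\sharp\circ\Phi$ by $\hat V$. Adding Lemma \ref{current} and (\ref{small}), we obtain
\[
\int_\Omega\nabla\tilde U\cdot j=\int_\Omega\frac{\nabla U\cdot\nabla\hat V}{3\sigma}+\frac1\e\cc(\phi,\xi)+O(m^s\nm{U}_{s,\lambda}).
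\]
With (\ref{basic}) and (\ref{source}), this proves
\begin{equation}\label{energy error}
\sqrt{\ee(R)}\ls\Res(U)+m^s\big(\nm{U}_{s,\lambda}+\nm{S}\big).
\end{equation}

\emph{Step 4: Return to $u$.}
On $M\times\Sp$, the bounds (\ref{adjoint}) and (\ref{co 1}) give $\nm{\TT R}\ls\sqrt{\ee(R)}$. For $x\in\Lambda$, Jensen's inequality gives
\[
|\TT R(x,w)|^2\ls\frac1\e\int_0^{t_b}\big(\ue^{-cd/\e}\chi R^2\big)(x-tw)\ud t.
\]
By (\ref{co 2}), the same bound for $\TT R$ therefore holds on $\Lambda\times\Sp$. Finally, split the integral defining $\psi$ into its parts in $M$ and in $\Lambda$. Cauchy's inequality, (\ref{transplant}) and (\ref{small}) yield
\[
\nm{\e\psi}\ls\sqrt\e\,\nm{\nabla\tilde U}_{L^2(M)}+\nm{\nabla\tilde U}_{L^2(\Lambda)}\ls m^s\nm{U}_{s,\lambda}.
\]
The theorem follows from (\ref{decomposition}), (\ref{transplant}) and (\ref{energy error}).
\end{proof}

\section{Diffusive Limit}

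\begin{proof}[Proof of Theorem \ref{main 1}]
Well-posedness was shown in Section 4.1. Let $U_0=U[\lambda_0B_0]$ and $\phi_0=U_0|_\Sigma$.

\emph{Step 1: The case $\lambda_0=0$.}
Here $U_0\in H^2(\Omega)$ and $\phi_0\in H^{3/2}(\Sigma)$, so $\nm{U_0}_{s,\lambda}$ stays bounded. By Lemma \ref{tail}, $\Res(U_0)\ls\sqrt\lambda\nm{\ns\phi_0}\to0$. Theorem \ref{remainder} gives the result.

\emph{Step 2: The case $\lambda_0=\infty$.}
Now $\phi_0$ is constant and $U_0\in H^2(\Omega_i)$, so $\nm{U_0}_{s,\lambda}$ is again bounded. For $V\in\hh_0$, Green's identity gives $\mathfrak{a}(U_0,V)-\int_\Omega SV=\int_\Sigma fV$ with a fixed $f\in L^2(\Sigma)$. Taking $V=1$ on $\Sigma$ shows that $f$ has mean zero. By Poincar\'e's inequality on $\Sigma$, we get $\Res(U_0)\ls\lambda^{-1/2}\nm{f}\to0$, and Theorem \ref{remainder} applies.

\emph{Step 3: The case $0<\lambda_0<\infty$.}
Given $\eta>0$, choose a smooth $\phi$ with $\nm{\phi-\phi_0}_{H^1(\Sigma)}\le\eta$. Let $U$ solve the first equation of (\ref{limit}), with $U=\phi$ on $\Sigma$ and $U=g$ on $\p\Omega$. Then $U\in H^2(\Omega_i)$ and $\nm{U-U_0}_{H^1(\Omega)}\ls\eta$. The equation for $U_0$ gives
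\[
\Res(U)\le C(\lambda_0)\bigg(\eta+\sup_{\nm{\ns\xi}\le1}\Big|\frac1\e\cc(\phi,\xi)-\lambda_0\int_\Sigma B_0\ns\phi\cdot\ns\xi\Big|\bigg).
\]
Apply Lemma \ref{local} with $\varrho=1/|\ln h|$, for which $L_\varrho=o(h^2|\ln h|)$. The supremum is at most
\[
o(1)+\nm{(\e^{-1}T_h-\lambda_0B_0)\ns\phi}.
\]
This tends to zero by Lemma \ref{conductance}(i) and dominated convergence. Theorem \ref{remainder} now gives $\limsup\nm{u-U_0}\le C(\lambda_0)\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Choose $s\in[2/5,1/2)$ with $s\ge3\alpha$, and let $U=U[D_h/\e]$. By Lemma \ref{regularity}, $\nm{U}_{s,\lambda}\ls N$. The equation for $U$ gives
\[
\Res(U)\le\sup_{\sqrt\lambda\nm{\ns\xi}\le1}\frac1\e\Big|\cc(\phi,\xi)-\int_\Sigma D_h\ns\phi\cdot\ns\xi\Big|.
\]
Split $\phi$ by (\ref{split}) with $\vartheta=h^{1/3}$. For $\phi'$, use Lemma \ref{local} with $\varrho=C_1h^{1/3}$, and then Lemma \ref{conductance}(ii). For $\phi''$, use Lemma \ref{tail} and $|D_h|\ls h^2|\ln h|$. The result is
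\[
\Res(U)\ls\big(h^{1/3}\vartheta^{s-1}+h^{1/6}+\vartheta^s\big)\sqrt\lambda\nm{\ns\phi}_{H^s}\ls h^{s/3}N.
\]
By Theorem \ref{remainder}, $\nm{u-U}\ls m^sN\le(\e+h)^\alpha N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
\emph{Step 1: Expansion in $t=1/|\ln h|$.}
Let $U_0=U[\lambda_0B_0]$. For a bounded symmetric tensor $B'$, the Neumann series gives
\[
U[\lambda_0(B_0+tB')]=U_0+tU'(B')+O(t^2)\quad\text{in }\hh_0.
\]
Here $U'=U'(B')\in\hh_0$ depends linearly on $B'$ and solves
\[
\mathfrak{a}(U',V)+\lambda_0\int_\Sigma B_0\ns U'\cdot\ns V=-\lambda_0\int_\Sigma B'\ns U_0\cdot\ns V\quad\text{for all }V\in\hh_0.
\]
We have $D_h/\e=\lambda_0(B_0+tB_1)$. By Theorem \ref{main 2}, the difference in Theorem \ref{main 3} equals $tU'(B')+O(t^2)$ in $L^2$, with $B'=B_1-\beta\,\mathrm{Id}$. It remains to find $S$ for which $U'(B')\ne0$.

\emph{Step 2: Rigidity.}
Suppose that there is no such $S$. As $S$ ranges over $L^2(\Omega)$, the solutions $U_0$ are dense in $\hh_0$. Indeed, a function orthogonal to all of them in the energy product is orthogonal to every $S$ in $L^2$. Hence $\int_\Sigma B'\ns\phi\cdot\ns\xi=0$ for all smooth $\phi$ and $\xi$.

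Apply this to the pairs $(\phi,f\phi)$ and $(\phi^2,f)$. It follows that $\int_\Sigma fB'\ns\phi\cdot\ns\phi=0$ for all smooth $f$ and $\phi$, so $B'=0$ almost everywhere. By (\ref{principal}) and continuity, $|\kappa_1|=|\kappa_2|$ on $\Sigma$, and these numbers are nonzero since $\ff=\emptyset$. The Gauss curvature thus never vanishes. It is positive at some point of a closed surface, and hence everywhere. So every point is umbilic and $\Sigma$ is a round sphere, contrary to the hypothesis.
\end{proof}

\end{document}
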